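\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\W}{\mathcal W}
\newcommand{\Z}{\mathcal Z}
\newcommand{\F}{\mathcal F}
\newcommand{\Nn}{\mathcal N}
\newcommand{\Vn}{\mathcal V_n}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\step}[1]{\smallskip\noindent\underline{Step #1.}}

\begin{document}
\title{The Eigenvalues of the Laplacian in a Thin Multidomain:\\ All Regimes and Sharp Rates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the eigenvalues of the Laplacian in a multidomain of $\R^N$, $N\geq3$, made of a rod of radius $r_n$ standing on a plate of thickness $h_n$. Gaudiello and Sili found the limit problem when $h_n\ll r_n^2|\log r_n|$ ($N=3$) or $h_n\ll r_n^2$ ($N\geq4$), and left the other cases open. We find it with no relation between $r_n$ and $h_n$. At the foot of the rod the Neumann condition turns into a Robin condition at the critical scale, where energy concentrates at the junction, and into a Dirichlet condition beyond it. In every regime and dimension we obtain the exact order of the resolvent error in operator norm, and the first correction to the eigenvalues, resonances included. For $N=3$ we give an explicit coupled model with error $O(r_n|\log r_n|+h_n^2)$.

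\smallskip\noindent AMS subject classifications: 35P20, 35B25, 47A10, 74K30.
\end{abstract}

\section{Introduction and main results}

Let $N\geq3$ and $d=N-1$, and let $\omega\subset\R^d$ be a bounded connected open set with smooth boundary which contains the origin $0'$. Given two positive sequences $r_n\to0$ and $h_n\to0$, define a rod, a plate and their union by
$$\Omega_n^a=r_n\omega\times]0,1[,\qquad \Omega_n^b=\omega\times]-h_n,0[,\qquad
\Omega_n=\Omega_n^a\cup(r_n\omega\times\{0\})\cup\Omega_n^b .$$
Let $\Gamma_n$ consist of the top $r_n\omega\times\{1\}$ of the rod and of the rim $\partial\omega\times]-h_n,0[$ of the plate. We are concerned with the problem
\begin{equation}\label{pb}
-\Delta U=\lambda U\ \hbox{ in }\Omega_n,\qquad U=0\ \hbox{ on }\Gamma_n,\qquad \frac{\partial U}{\partial\nu}=0\ \hbox{ on }\partial\Omega_n\setminus\Gamma_n .
\end{equation}
Its eigenvalues, repeated according to multiplicity, are $\lambda_{n,1}\leq\lambda_{n,2}\leq\cdots$, and $\{U_{n,k}\}_k$ is a corresponding orthonormal basis of $L^2(\Omega_n)$. We denote by $T_n$ the inverse of the operator in \eqref{pb}.

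Gaudiello and Sili \cite[Theorems 1.1--1.3]{GS} determined the limit of \eqref{pb} under the assumption
\begin{equation}\label{GShyp}
h_n\ll r_n^2|\log r_n|\ \hbox{ if }N=3,\qquad h_n\ll r_n^2\ \hbox{ if }N\geq4,
\end{equation}
which holds in particular when $q=\lim_n h_n/r_n^{N-1}$ is finite. In Section 4 of their paper they leave open what happens without \eqref{GShyp}. We answer this question and make the answer quantitative. (For $N=2$ their description of the limit is complete, and we do not consider that case.)

We write $x=(x',x_N)$, and $D$ for the gradient. The notation $A_n\sim B_n$ means $A_n/B_n\to1$, and $A_n\asymp B_n$ means that, for large $n$, the ratio lies between two positive constants depending only on $\omega$. Set
$$a_n=|\omega|r_n^{d},\qquad \tau_n=\frac{a_n}{h_n},\qquad
\gamma_n=\begin{cases}2\pi/|\log r_n|&\hbox{if }N=3,\\ \capa(\omega)\,r_n^{N-3}&\hbox{if }N\geq4,\end{cases}$$
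where $\capa(\omega)=\inf\{\int_{\R^d}|Dz|^2: z\in H^1(\R^d),\ z=1\hbox{ in }\omega\}$. Let $\zeta_n$ minimize $\int_\omega|D\zeta|^2$ among the $\zeta\in H^1_0(\omega)$ equal to $1$ in $r_n\omega$. It is classical (see \cite{MNP}) that $\int_\omega|D\zeta_n|^2\sim\gamma_n$. The space $H=L^2(]0,1[)\times L^2(\omega)$ is embedded isometrically in $L^2(\Omega_n)$ by
$$J_n(u^a,u^b)=a_n^{-1/2}u^a(x_N)\ \hbox{ in }\Omega_n^a,\qquad J_n(u^a,u^b)=h_n^{-1/2}u^b(x')\ \hbox{ in }\Omega_n^b .$$
The parameter which decides the limit is
\begin{equation}\label{kappa}
\kappa=\lim_n\frac{\gamma_n}{\tau_n}=
\begin{cases}\displaystyle\frac{2\pi}{|\omega|}\lim_n\frac{h_n}{r_n^2|\log r_n|}&\hbox{if }N=3,\\[3mm]
\displaystyle\frac{\capa(\omega)}{|\omega|}\lim_n\frac{h_n}{r_n^2}&\hbox{if }N\geq4 .\end{cases}
\end{equation}
Along a subsequence, it always exists in $[0,+\infty]$.

\begin{Theorem}\label{T1}
Assume that the limit \eqref{kappa} exists in $[0,+\infty]$. Then $\lim_n\lambda_{n,k}=\lambda_k$ for every $k$, where $\lambda_1\leq\lambda_2\leq\cdots$ are the eigenvalues of
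\begin{equation}\label{lim}
\left\{\begin{array}{l}
-{u^a}''=\lambda u^a\ \hbox{ in }]0,1[,\qquad u^a(1)=0,\qquad {u^a}'(0)=\kappa\,u^a(0),\\[2mm]
-\Delta u^b=\lambda u^b\ \hbox{ in }\omega,\qquad u^b=0\ \hbox{ on }\partial\omega .
\end{array}\right.
\end{equation}
For $\kappa=+\infty$ the condition at $0$ reads $u^a(0)=0$.

Moreover, there is an orthonormal basis $\{u_k\}$ of $H$, with $u_k$ an eigenvector of \eqref{lim} for $\lambda_k$, such that along a subsequence and for every $k$
\begin{equation}\label{corr}
\|U_{n,k}-J_nu_k\|_{H^1(\Omega^a_n)}+\|U_{n,k}-J_nu_k-a_n^{-1/2}u_k^a(0)\zeta_n\|_{H^1(\Omega^b_n)}\to0 .
\end{equation}
The term containing $\zeta_n$ tends to zero in $L^2(\Omega_n^b)$. Its Dirichlet integral tends to $\kappa|u_k^a(0)|^2$ if $\kappa<+\infty$, and the term is absent if $\kappa=+\infty$.
\end{Theorem}

Assumption \eqref{GShyp} means exactly that $\kappa=0$. Since the eigenvalues of the rod increase strictly with $\kappa$, it is necessary for the conclusion of \cite{GS}. If $0<\kappa<+\infty$, the strong $H^1$ convergence proved there also fails in the plate whenever $u^a_k\neq0$, and \eqref{corr} gives the missing term.

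To obtain rates, we measure the junction by one number. Define $\theta_n\in]0,1[$ and $\rho_n>0$ by
\begin{equation}\label{theta}
\theta_n=\frac1{1+\rho_n}=\frac1{a_n}\min\Big\{\int_{\Omega_n}|DU|^2:\ U=1\hbox{ on the top},\ U=0\hbox{ on the rim}\Big\}.
\end{equation}
Thus $\rho_n$ is the length of rod that has the same electrical resistance as the junction and the plate. For $s\in]0,+\infty]$, let $c(s)$ be the infimum of $\int|DF^a|^2+\int|DF^b|^2$ over the pairs
$$(F^a,F^b)\in H^1(\omega\times]0,+\infty[)\times H^1(\R^d\times]-s,0[)$$
with bounded supports, such that $F^a$ has zero mean on the horizontal sections and $F^b-F^a=1$ on $\omega\times\{0\}$. We shall see that $c(s)>0$ if $s=+\infty$ or $N\geq4$, and then we set $L(s)=|\omega|/c(s)$. For $N=3$, $L(+\infty)$ is Rayleigh's end correction for a flanged pipe.

\begin{Theorem}\label{T2}
If $N=3$, or if $N\geq4$ and $h_n/r_n$ tends to $0$ or to $+\infty$, then
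$$\rho_n\sim\frac{\tau_n}{\gamma_n}+L(+\infty)\,r_n .$$
If $N\geq4$ and $h_n/r_n\to s\in]0,+\infty[$, then $\rho_n\sim L(s)r_n$. In all cases $\rho_n\asymp\tau_n/\gamma_n+r_n$.
\end{Theorem}

For $\theta\in[0,1]$, let $K_\theta:H\to H$ be the inverse of the operator in \eqref{lim} with the condition $(1-\theta){u^a}'(0)=\theta u^a(0)$, that is, with $\theta=\kappa/(1+\kappa)$. Define $\beta_n$ and $\eta_n$ by the table
$$\begin{array}{c|cccc}
&N=3&N=4&N=5&N\geq6\\ \hline
\beta_n-r_n^3&r_n^2/h_n&r_n^3/h_n&r_n^4|\log r_n|/h_n&r_n^4/h_n\\
\eta_n&|\log r_n|^{-1}&r_n&r_n^2|\log r_n|&r_n^2
\end{array}$$

\begin{Theorem}\label{T3}
For arbitrary $r_n\to0$ and $h_n\to0$, the norm in $\mathcal L(L^2(\Omega_n))$ satisfies the two-sided estimate
\begin{equation}\label{rate}
\|T_n-J_nK_{\theta_n}J_n^*\|\asymp\frac{\sqrt{\beta_n}+\beta_n}{1+\tau_n/\gamma_n}+h_n^2 .
\end{equation}
\end{Theorem}

The right-hand side is always $O(\sqrt{\eta_n}+h_n^2)$. It has order exactly $\sqrt{\eta_n}$ if $0<\kappa<+\infty$, and exactly $\eta_n$ if $0<q<+\infty$. By the min-max principle, \eqref{rate} bounds the distance from $1/\lambda_{n,k}$ to the $k$-th eigenvalue of $K_{\theta_n}$, uniformly in $k$.

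A single eigenvalue may converge faster. Let $\mu$ be an eigenvalue of \eqref{lim}. We call \emph{cluster of $\mu$} the family of the $\lambda_{n,k}$ with $\lambda_k=\mu$. Let $\phi_1,\dots,\phi_p$, $p\geq0$, be an orthonormal basis of the eigenfunctions of the plate problem for $\mu$, and set $\Phi=\sum_{j=1}^p\phi_j(0')^2$. If $\mu$ is an eigenvalue of the rod problem, let $e$ be a normalized eigenfunction, and set $b=e(0)+e'(0)$. Note that $b\neq0$.

\begin{Theorem}\label{T4}
Assume \eqref{kappa}, and let $\theta=\kappa/(1+\kappa)\in[0,1]$. There are numbers
\begin{equation}\label{hat}
\hat\theta_n=\theta_n+O\big((\eta_n+h_n^2)\,\theta_n(1-\theta_n)\big),
\end{equation}
depending on $\mu$, for which the following holds.

(i) If $\mu$ is an eigenvalue of the rod only, the element of its cluster is $\mu+(b^2+o(1))(\hat\theta_n-\theta)$.

(ii) If $\mu$ is an eigenvalue of the plate only, $p-1$ elements of its cluster are $\mu+O(r_n^{N-1})$, and the remaining one is
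$$\mu+\theta_n\tau_n\left(\frac{\Phi\sqrt\mu\cos\sqrt\mu}{(1-\theta)\sqrt\mu\cos\sqrt\mu+\theta\sin\sqrt\mu}+o(1)\right).$$

(iii) If $\mu$ is an eigenvalue of both, $p-1$ elements of its cluster are $\mu+O(r_n^{N-1})$. The other two are $\mu+m_n^\pm+o(\delta_n)$, where $\delta_n=|\hat\theta_n-\theta|+\theta_n\sqrt{\tau_n}+\theta_n\tau_n$ and $m_n^\pm$ are the eigenvalues of
$$M_n=\begin{pmatrix}b^2(\hat\theta_n-\theta)&-b\,\theta_n\sqrt{\tau_n\Phi}\\[1mm] -b\,\theta_n\sqrt{\tau_n\Phi}&\theta_n\tau_n\Phi\end{pmatrix}.$$
\end{Theorem}

Theorem \ref{T2} makes these formulas explicit. In case (i), the correction is equivalent to $2\gamma_n/\tau_n$ if $\kappa=0$, and to $-2\mu\rho_n$ if $\kappa=+\infty$. If $q<+\infty$, which includes the regime of \cite[Theorem 1.1]{GS}, the three cases merge. The largest element of the cluster is then
$$\mu+\gamma_n\Big(\Phi+\frac{2q}{|\omega|}\,\iota+o(1)\Big),$$
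where $\iota=1$ if $\mu$ is an eigenvalue of the rod and $\iota=0$ otherwise, and the other elements are $\mu+o(\gamma_n)$. In case (iii) with $0<\kappa<+\infty$ and $\Phi>0$, the two eigenvalues repel each other: their distance is at least $(2+o(1))|b|\theta\sqrt{\tau_n\Phi}$.

For $N=3$ the errors above can be logarithmic, and a coupled model does much better. Let $G$ be the Dirichlet Green function of $\omega$ with pole $0'$, so that $G(x')=\frac1{2\pi}\log(R_\omega/|x'|)+O(|x'|)$ for some $R_\omega>0$. Let $C_\omega$ be the logarithmic capacity of $\overline\omega$ (for a disc, its radius). We write $(v\otimes w)f=(w,f)v$.

\begin{Theorem}\label{T5}
Let $N=3$, $\Lambda_n=\frac1{2\pi}\log\frac{R_\omega}{C_\omega r_n}$ and $w_n=(1-x_3,-\sqrt{\tau_n}\,G)\in H$. For arbitrary $r_n\to0$ and $h_n\to0$,
$$\Big\|T_n-J_n\Big(K_0-\frac{w_n\otimes w_n}{1+\tau_n\Lambda_n}\Big)J_n^*\Big\|\leq C\,(r_n|\log r_n|+h_n^2).$$
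\end{Theorem}

To sum up:

$\bullet$ The limit problem is uncoupled in every regime. The condition at the foot of the rod is of Neumann, Robin or Dirichlet type according as $\kappa$ is zero, positive and finite, or infinite.

$\bullet$ The rate \eqref{rate} is exact throughout the range of the parameters.

$\bullet$ Some finer questions remain. Theorem \ref{T4} gives only bounds for the eigenvalues coming from plate eigenfunctions that vanish at $0'$, and it locates $\hat\theta_n$ only up to the error in \eqref{hat}. We do not claim that the rate in Theorem \ref{T5} is optimal.

\medskip
In Section \ref{S2} we cut the multidomain along the junction and compute $\rho_n$. In Section \ref{S3} we write $T_n$ as the resolvent of the cut domain minus a rank-one operator and a small remainder, which gives Theorem \ref{T3}. Theorems \ref{T1} and \ref{T4} are proved in Section \ref{S4}, and Theorem \ref{T5} in Section \ref{S5}.

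\medskip
For other problems in this multidomain we refer to \cite{GGLM} and \cite{GS2}. The closest quantitative work is that of Bunoiu, Cardone and Nazarov \cite{BCN1,BCN2}. They take $N=3$ and $r_n=h_n$, with several rods set into sockets, a Neumann condition on the rim and possibly contrasting coefficients. For a critical contrast they approximate the eigenvalues by a self-adjoint extension, with error $O(h_n^{1/2}|\log h_n|^3)$. They also discuss the homogeneous junction, which corresponds to one scaling inside our range $\kappa=+\infty$. The idea of absorbing the logarithms in a point interaction, used in Theorem \ref{T5}, is taken from them. A Neumann--Robin--Dirichlet alternative was found for two coaxial thin rods by Casado-D\'\i az, Luna-Laynez and Murat \cite{CLM}, and our Robin term is a capacitary term of the kind introduced in \cite{CM}. Special cases of Theorem \ref{T4} have the same form as the formulas for a small hole \cite{Oz} and for a thin handle attached to a fixed domain \cite{Ar,Ga}. For the comparison of resolvents acting in different spaces, see \cite{Po}.

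\section{The resistance of the junction}\label{S2}

From now on we drop the index $n$ from $r,h,a,\tau,\gamma,\rho,\beta,\eta,J$, but not from $\theta_n$. Estimates hold for $n$ large, and $c,C$ are positive constants independent of $n$. The symbols $(\cdot,\cdot)$ and $\|\cdot\|$ refer to $L^2$ or to $H$. We fix $M\geq1$ such that $\overline\omega\subset\{|x'|<M\}$.

Let $\W$ be the space of the pairs $U=(U^a,U^b)\in H^1(\Omega_n^a)\times H^1(\Omega_n^b)$ vanishing on $\Gamma_n$, and set
$$\E(U,U')=\int_{\Omega_n^a\cup\Omega_n^b}DU\cdot DU',\qquad \E(U)=\E(U,U),\qquad [U]=(U^b-U^a)|_{r\omega\times\{0\}} .$$
The form domain of \eqref{pb} is $\Vn=\{U\in\W:[U]=0\}$. On
$$V=\{u^a\in H^1(]0,1[):u^a(1)=0\}\times H^1_0(\omega)$$
we use the form $\alpha(u,v)=\int_0^1{u^a}'{v^a}'+\int_\omega Du^b\cdot Dv^b=\E(Ju,Jv)$.

The operator $JJ^*$ averages over the horizontal sections of the rod and over the vertical segments of the plate. It is an orthogonal projection both in $L^2$ and in $(\W,\E)$. For $U^\perp=U-JJ^*U$, the Poincar\'e--Wirtinger inequality gives
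\begin{equation}\label{PW}
\|U^\perp\|^2_{L^2(\Omega_n^a)}\leq Cr^2\E(U^\perp),\qquad \|U^\perp\|^2_{L^2(\Omega_n^b)}\leq h^2\E(U^\perp).
\end{equation}
In particular, $\|U\|^2\leq C\E(U)$ on $\W$.

Let $\Z$ be the space of the $Z\in\W$ with zero mean on the sections of the rod, and let $Z_n$ minimize $\E$ on $\{Z\in\Z:[Z]=1\}$. Subtracting from a competitor in \eqref{theta} its mean in the rod leaves an element of $\Z$ with constant jump. Hence $a\theta_n=\min_t\{a(1-t)^2+t^2\E(Z_n)\}$, that is,
\begin{equation}\label{EZ}
\E(Z_n)=a/\rho .
\end{equation}

We rescale by $y=x/r$. Let $s=h/r$, $\Pi=\omega\times]0,+\infty[$ and $\Sigma_s=\R^d\times]-s,0[$. Extend $Z_n(ry)$ by zero to $\Pi$ and $\Sigma_s$. Let $z(y')$ be its vertical mean in $\Sigma_s$, and let $F=(F^a,F^b)$ be what remains after $z$ is subtracted in $\Sigma_s$. By \eqref{EZ}, the rescaled energy is
\begin{equation}\label{cn}
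c_n:=\frac{|\omega|r}{\rho}=s\|Dz\|^2_{L^2(\R^d)}+\|DF\|^2,\qquad\hbox{and}\qquad [F]=1-z\ \hbox{ in }\omega .
\end{equation}
With $C$ independent of $s$, we have
\begin{equation}\label{trace}
\|F^a\|_{H^1(\Pi)}+\|F^b\|_{L^{2N/(N-2)}(\Sigma_s)}+\|[F]\|_{H^{1/2}(\omega)}\leq C\|DF\| .
\end{equation}
For $F^a$ this follows from the Poincar\'e--Wirtinger and trace inequalities. If $s=1$, the same inequalities and Sobolev's inequality bound $F^b$ in $L^{2N/(N-2)}$, and its trace in $\dot H^{1/2}(\R^d)\subset L^{2d/(d-1)}(\R^d)$, by $C\|DF^b\|$. These bounds are invariant under dilations, so they hold for every $s$.

Estimate \eqref{trace} uses only the vanishing of the means. Together with Sobolev's inequality in $\R^d$, it shows that $c(s)>0$ for $N\geq4$ and finite $s$. The trace inequality in the half-space shows that $c(+\infty)>0$.

\begin{proof}[Proof of Theorem \ref{T2}]
Set $g_n=r^{2-d}\gamma$, which is $2\pi/|\log r|$ if $d=2$ and $\capa(\omega)$ if $d\geq3$. Then $\tau/\gamma=|\omega|r/(sg_n)$. Let $m$ be the mean of $z$ over $\omega$. We have
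\begin{equation}\label{mean}
\|Dz\|^2\geq g_n'm^2,
\end{equation}
with $g_n'\sim g_n$ if $d=2$, and with $g_n'$ a positive constant if $d\geq3$. Indeed, for $d=2$ the uniform probability measure on $r\omega$ has Green energy $|\log r|/2\pi+O(1)$ in $\omega$, and for $d\geq3$ this is Sobolev's inequality. Every subsequence has a further subsequence falling under one of the next three steps.

\step1 Suppose that $sg_n\to0$. The competitor $(0,\zeta_n)$ gives $c_n\leq(1+o(1))sg_n\to0$. By \eqref{cn} and \eqref{trace}, $z\to1$ in $L^2(\omega)$. If $d=2$, \eqref{mean} gives $c_n\geq(1-o(1))sg_n$. If $d\geq3$, then $z$ is bounded in $\dot H^1(\R^d)$ and its weak limits equal $1$ in $\omega$, so that $\liminf\|Dz\|^2\geq\capa(\omega)$. In both cases $c_n\sim sg_n$, that is, $\rho\sim\tau/\gamma\gg r$.

\step2 Suppose that $s\to+\infty$. Fix a pair $F_0$ admissible for $c(+\infty)$. For $t\in[0,1]$, the pair $(1-t)F_0+t(0,\zeta_n(ry'))$ is a competitor for $c_n$. Since $F_0$ has bounded support and $\zeta_n$ does not depend on $y_N$, the cosine of the angle between the two gradients is $O(s^{-1/2})$. Thus
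$$c_n\leq(1+o(1))\big((1-t)^2\|DF_0\|^2+t^2sg_n\big).$$
Optimizing in $t$ and then in $F_0$, we get $1/c_n\geq(1-o(1))\big(1/c(+\infty)+1/(sg_n)\big)$.

Conversely, $\|z-m\|_{L^2(\omega)}\leq C(c_n/s)^{1/2}$. By \eqref{trace}, along a subsequence $(1-m)/\sqrt{c_n}$ tends to some $\xi\in\R$, and $F/\sqrt{c_n}$ converges locally weakly to a pair $F_\infty$ with jump $\xi$. We have $F_\infty^a\in H^1(\Pi)$ and $F^b_\infty\in L^{2N/(N-2)}$, so $F_\infty$ is the limit in energy of its truncations. Hence $\|DF_\infty\|^2\geq\xi^2c(+\infty)$. By lower semicontinuity and \eqref{mean},
$$(1+o(1))c_n\geq sg_n'm^2+c(+\infty)(1-m)^2\geq\big(1/c(+\infty)+1/(sg_n')\big)^{-1}.$$
The two bounds match, because $g_n'\sim g_n$ if $d=2$, while $sg_n$ and $sg'_n$ both diverge if $d\geq3$.

\step3 Suppose that $d\geq3$ and $s\to s_0\in]0,+\infty[$. A vertical dilation of the layer, with ratio tending to $1$, turns the rescaled $Z_n$ into a competitor for $c(s_0)$. For large $n$, it also turns any fixed competitor for $c(s_0)$ into one for $c_n$. Hence $c_n\to c(s_0)$.

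This proves the equivalences. It also shows that $\rho/(\tau/\gamma+r)$ cannot tend to $0$ or to $+\infty$ along any sequence $(r_n,h_n)\to(0,0)$, which is the last assertion.
\end{proof}

\section{The case of arbitrary $r_n$ and $h_n$}\label{S3}

For a closed subspace $X$ of $\W$ and $f\in L^2(\Omega_n)$, define $T_Xf\in X$ by $\E(T_Xf,U)=(f,U)$ for all $U\in X$. The operator $T_X$ is self-adjoint and nonnegative in $L^2(\Omega_n)$, and it is additive over $\E$-orthogonal sums of subspaces. Moreover,
\begin{equation}\label{TX}
\|T_X\|=\sup_{U\in X\setminus\{0\}}\frac{\|U\|^2}{\E(U)},\qquad \E(T_Xf)\leq\|T_X\|\,\|f\|^2 .
\end{equation}
We have $T_n=T_{\Vn}$ and $T_\W=JK_0J^*+T_\perp$, where $T_\perp$ corresponds to $\{U\in\W:J^*U=0\}$. With $\psi=(1-x_N,0)\in V$, a direct computation gives $K_\theta=K_0-\theta\,\psi\otimes\psi$.

Set $Y=\rho a^{-1/2}Z_n$ and $W=J\psi-Y$. By \eqref{EZ} and the minimality of $Z_n$,
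\begin{equation}\label{Y}
\E(Y)=\rho,\qquad \E(Y,Z)=\sqrt a\,[Z]\quad\hbox{for every }Z\in\Z\hbox{ with constant jump}.
\end{equation}
If $U\in\W$ has constant jump, write $U=J(u^a,0)+Z$ with $Z\in\Z$. Then
$$\E(W,U)=u^a(0)-\sqrt a\,[Z]=-\sqrt a\,[U].$$
So $W$ is $\E$-orthogonal to $\Vn$, and $\E(W)=1+\rho=1/\theta_n$. Let $\Nn$ be the $\E$-orthogonal complement of the functions with constant jump. These include all the $J(u^a,0)$, so $\Nn\subset\Z$. We obtain the $\E$-orthogonal decompositions
\begin{equation}\label{dec}
\W=\Vn\oplus\R W\oplus\Nn,\qquad \Z=(\Z\cap\Vn)\oplus\R Y\oplus\Nn .
\end{equation}
The first one gives the exact formula
\begin{equation}\label{exact}
T_n=JK_0J^*-\theta_n\,W\otimes W+T_\perp-T_\Nn .
\end{equation}

It remains to estimate $Y$ and $T_\Nn$. For $m\geq2$ and $0<t\leq1/2$, set
$$\sigma_m(t)=\begin{cases}t^m&m=2,3,\\ t^4|\log t|&m=4,\\ t^4&m\geq5,\end{cases}\qquad
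\varepsilon_m(t)=\begin{cases}t^2|\log t|&m=2,\\ t^2&m\geq3 .\end{cases}$$
For $w\in H^j(\R^m)$, split the Fourier transform at $|\xi|=1/t$, and bound the low frequencies in $L^\infty$ and the high frequencies in $L^2$. This gives
$$\int_{|x|<t}w^2\leq C\Big(t^m\int_{|\xi|<1/t}\frac{d\xi}{(1+|\xi|^2)^{j}}+t^{2j}\Big)\|w\|_{H^j}^2 .$$
Therefore
\begin{equation}\label{ball}
\int_{|x|<t}w^2\leq C\sigma_m(t)\|w\|^2_{H^2},\qquad \int_{|x|<t}w^2\leq C\varepsilon_m(t)\|w\|^2_{H^1}.
\end{equation}
Write $\sigma=\sigma_d(r)$ and $\varepsilon=\varepsilon_d(r)$, so that $\beta=\sigma/h+r^3$. By Theorem \ref{T2}, $\rho\asymp r^2|\log r|/h+r$ if $N=3$, and $\rho\asymp r^2/h+r$ if $N\geq4$. It follows that
\begin{equation}\label{beta}
c\,\varepsilon\rho\leq\beta\leq C\eta\rho .
\end{equation}

\begin{Proposition}\label{P}
Let $J^*Y=(0,y)$. Then
\begin{gather}
\|T_\perp\|+\|T_\Nn\|\leq C(\varepsilon+h^2),\label{P1}\\
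c\,\sigma/h\leq\|y\|^2\leq C\beta,\label{P2}\\
c\,\beta\leq\|Y\|^2\leq C(\beta+h^4).\label{P3}
\end{gather}
If $N=3$, then also $\|Y^\perp\|^2\leq Cr^2(1+\rho)$.
\end{Proposition}

\begin{proof}
\step1 Upper bounds for the means. For $f\in L^2(\omega)$, let $w\in H^2(\omega)\cap H^1_0(\omega)$ solve $-\Delta w=f$, and let $\bar w$ be its mean over $\{|x'|<2Mr\}$. Let $\chi$ be a cut-off function supported in this ball, equal to $1$ for $|x'|\leq Mr$, with $|D\chi|\leq C/r$. The function $\tilde w=w-\chi(w-\bar w)$ equals $\bar w$ in $r\omega$. By the Poincar\'e--Wirtinger inequality and \eqref{ball},
$$\|D(w-\tilde w)\|^2\leq C\varepsilon\|f\|^2,\qquad \bar w^2\leq Cr^{-d}\sigma\|f\|^2 .$$
The function $J(0,\tilde w)$ has the constant jump $h^{-1/2}\bar w$. If $Z\in\Nn$ and $J^*Z=(0,z)$, it follows that $(z,f)=\int_\omega Dz\cdot D(w-\tilde w)$. Hence $\|z\|^2\leq C\varepsilon\,\E(Z)$, which with \eqref{PW} and \eqref{TX} proves \eqref{P1}. For $Y$, \eqref{Y} gives in the same way
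\begin{equation}\label{yf}
|(y,f)-\sqrt\tau\,\bar w|\leq C\sqrt{\varepsilon\rho}\,\|f\| .
\end{equation}
Thus $\|y\|^2\leq C(\sigma/h+\varepsilon\rho)\leq C\beta$.

\step2 Upper bound for $Y^\perp$. By \eqref{PW}, the rod contributes at most $Cr^2\rho\leq C\beta$ to $\|Y^\perp\|^2$, and so does the plate if $h\leq8Mr$.

Assume that $h>8Mr$. Let $f$ equal $Y^\perp$ in the plate and $0$ in the rod, and let $P=T_\W f$. Then $P=0$ in the rod. In the plate, $P$ has zero vertical means and solves $-\Delta P=f$, with the Neumann condition on both faces. By \eqref{PW}, $\|P\|\leq h\|DP\|\leq h^2\|f\|$. After an even reflection across $x_N=0$, the interior $H^2$ estimate shows that $\hat P(\xi)=P(h\xi)$ satisfies
$$\|\hat P\|^2_{H^2(\{|\xi|<1/2\})}\leq Ch^{4-N}\|f\|^2 .$$
Take $\chi$ as in Step 1, but in the $N$ variables $x$, and let $t=2Mr/h<1/4$. Applying \eqref{ball} in dimension $N$ to an extension of $\hat P$, we get $\E(\chi P)\leq Ch^2t^{-2}\sigma_N(t)\|f\|^2$. Since $(1-\chi)P\in\Z\cap\Vn$, we have $\|f\|^2=\E(P,Y)=\E(\chi P,Y)$. Therefore
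$$\|f\|^2\leq Ch^2t^{-2}\sigma_N(t)\,\rho\leq C\begin{cases}hr\rho&\hbox{if }N=3,\\ r^3|\log r|&\hbox{if }N=4,\\ r^3&\hbox{if }N\geq5 .\end{cases}$$
If $N=3$, then $hr\rho\leq Cr^2\leq C\beta$. If $N=4$, then $r^3|\log r|$ is at most $r^3/h$ when $h\leq1/|\log r|$, and at most $h^4$ otherwise. This proves the upper bound in \eqref{P3} and the last assertion.

\step3 Lower bounds. There is $w\in C_0^\infty(\omega)$ equal to $1$ in $r\omega$ with $\|\Delta w\|^2\leq Cr^d/\sigma$. Indeed, take a fixed cut-off function if $d\leq3$, a cut-off function at scale $r$ if $d\geq5$, and $\varphi(\log|x'|/\log r)$ if $d=4$, where $\varphi$ is smooth, zero below $1/4$ and one above $1/2$. By \eqref{Y}, $\sqrt\tau=-\int_\omega y\,\Delta w$. This gives the lower bound in \eqref{P2}, and also the one in \eqref{P3} when $h<r$, since then $r^3\leq\sigma/h$.

If $h\geq r$, fix $P_0\in C_0^\infty(\R^d\times]-1,1[)$, even in the last variable and equal to $1$ on $\overline\omega\times\{0\}$. Testing \eqref{Y} with $(0,P_0(x/r))$ and integrating by parts, we find $\sqrt a\leq Cr^{N/2-2}\|Y\|$. Thus $\|Y\|^2\geq cr^3$, which completes the proof.
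\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
By Theorem \ref{T2}, the right-hand side of \eqref{rate} has the order of $\theta_n(\sqrt\beta+\beta)+h^2$. By \eqref{exact},
$$A:=T_n-JK_{\theta_n}J^*=\theta_n\big(J\psi\otimes Y+Y\otimes J\psi-Y\otimes Y\big)+T_\perp-T_\Nn .$$
Proposition \ref{P} gives $\|A\|\leq C(\theta_n\sqrt\beta+\theta_n\beta+\varepsilon+h^2)$. The term $\varepsilon$ can be dropped. Indeed, if $\rho\leq1$, then $\varepsilon\leq r^{3/2}\leq2\theta_n\sqrt\beta$. If $\rho\geq1$, then $\varepsilon\leq C\beta/\rho\leq C\theta_n\beta$ by \eqref{beta}.

For the lower bound we test $A$ on three functions.

First, $J\psi$ is $L^2$-orthogonal to $\Z$. Hence $AJ\psi=\theta_n\|\psi\|^2Y$, and $\|A\|\geq c\theta_n\sqrt\beta\geq c\theta_nr^3$.

Next, for $f=J(0,y)$ we have $-(Af,f)=\theta_n\|y\|^4+(T_\Nn f,f)$. Hence $\|A\|\geq\theta_n\|y\|^2\geq c\theta_n\sigma/h$.

Finally, let $f=(0,\varphi(x')\cos(\pi x_N/h))$, with a fixed nonzero $\varphi\in C_0^\infty(\omega\setminus\{0'\})$. Then $f\in\Vn$ and $J^*f=0$, so
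$$(Af,f)=(T_nf,f)\geq\|f\|^4/\E(f)\geq ch^2\|f\|^2 .$$
The three bounds together prove \eqref{rate}.
\end{proof}

\section{The case $\displaystyle\lim_n\frac{\gamma_n}{\tau_n}=\kappa\in[0,+\infty]$}\label{S4}

In this section $\theta=\kappa/(1+\kappa)$. By Theorem \ref{T2}, $1/\rho\to\kappa$ and $\theta_n\to\theta$.

\begin{proof}[Proof of Theorem \ref{T1}]
By Theorem \ref{T3} and \eqref{beta}, $\|T_n-JK_\theta J^*\|\to0$. The min-max principle then gives $\lambda_{n,k}\to\lambda_k$.

Set $f_n=\lambda_{n,k}U_{n,k}$, so that $U_{n,k}=T_nf_n=JK_\theta J^*f_n+o(1)$ in $L^2$. Since $K_\theta$ is compact, a diagonal argument gives a subsequence along which $\|U_{n,k}-Ju_k\|\to0$ for every $k$, with $u_k=\lambda_kK_\theta u_k$. The $u_k$ are orthonormal. They form a basis, because the $\lambda_k$ exhaust the spectrum of \eqref{lim} with its multiplicities.

Now apply \eqref{exact} to $f_n$. By \eqref{TX} and \eqref{P1}, the last two terms have vanishing energy. So does $\theta_n(Y,f_n)W$, whose energy is at most $C\theta_n\|Y\|^2\leq C(\eta+h^4)$. Moreover, $K_{\theta_n}J^*f_n\to u_k$ in $V$, and
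$$(\psi,J^*f_n)\to\lambda_k(\psi,u_k)=u_k^a(0)+{u_k^a}'(0).$$
Since $\E(\theta_nY)=\theta_n(1-\theta_n)$ is bounded, we obtain
$$\E\Big(U_{n,k}-Ju_k-\big(u_k^a(0)+{u_k^a}'(0)\big)\theta_nY\Big)\to0 .$$
If $\kappa=0$ or $\kappa=+\infty$, then both $\theta_nY$ and the corrector in \eqref{corr} have vanishing energy, and we are done.

If $0<\kappa<+\infty$, write $\theta_nY=(1-\theta_n)a^{-1/2}Z_n$ and note that $(1-\theta)(u_k^a(0)+{u_k^a}'(0))=u_k^a(0)$. By the minimality of $Z_n$,
$$\frac1a\,\E\big(Z_n-(0,\zeta_n)\big)=\frac1\tau\int_\omega|D\zeta_n|^2-\frac1\rho\to\kappa-\kappa=0 .$$
This proves \eqref{corr} and gives the energy of the corrector. Its $L^2$ norm tends to zero because $\theta_n\|Y\|\to0$.
\end{proof}

For Theorem \ref{T4} the resolvent estimate is not enough: in high dimension, the corrections can be much smaller than \eqref{rate}. We therefore eliminate the fast modes at the energy $\mu$. Constants may now depend on $\mu$. Put $\tilde\eta=\eta+h^2$. By Theorem \ref{T2},
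\begin{equation}\label{small}
\tau\leq C\eta\rho,\qquad \theta_n\tau\leq C\gamma\to0,\qquad r^d=o(\theta_n\tau).
\end{equation}

Let $E$ be the span of the Dirichlet eigenfunctions of $\omega$ with eigenvalue at most $2\mu+2$. Set
$$H_E=L^2(]0,1[)\times E,\qquad V_E=V\cap H_E,\qquad \F=\{Z\in\W:J^*Z\perp H_E\}\subset\Z .$$
The sum $\W=JV_E\oplus\F$ is orthogonal both in $L^2$ and for $\E$. Write $\E_\lambda=\E-\lambda(\cdot,\cdot)$. By \eqref{PW} and the choice of $E$,
$$\E_\mu(Z)\geq\tfrac12\E(Z)\geq\|Z\|^2\qquad\hbox{for }Z\in\F .$$
We call $Z\in\F$ \emph{minimal} if it is $\E_\mu$-orthogonal to $\F_0=\F\cap\Vn$. Equivalently, $Z$ minimizes $\E_\mu$ among the elements of $\F$ with the same jump.

Choose an orthonormal basis $\{e_i\}$ of $E$, and functions $\varphi_i\in C_0^\infty(\omega\setminus\{0'\})$ with $(\varphi_i,e_j)=\delta_{ij}$. For $Z\in\Z$, set
$$\mathcal PZ=Z-\sum_i\big(Z,J(0,e_i)\big)J(0,\varphi_i).$$
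Then $\mathcal PZ\in\F$, $[\mathcal PZ]=[Z]$, and $\E(Z-\mathcal PZ)\leq C\|Z\|^2\leq C\E(Z)$.

\begin{Lemma}\label{Lmin}
Every minimal $Z$ satisfies $\|Z\|^2\leq C\tilde\eta\,\E(Z)$. If $\hat Z$ is the minimal function with jump $1$, then $\E_\mu(\hat Z)=a/\hat\rho$ with $\hat\rho=\rho\,(1+O(\tilde\eta))$.
\end{Lemma}

\begin{proof}
By \eqref{PW}, \eqref{beta} and \eqref{P2}, $\|Y\|^2\leq C\tilde\eta\,\E(Y)$. With \eqref{P1}, this gives $\|T_X\|\leq C\tilde\eta$ for $X=\R Y\oplus\Nn$.

Let $P\in\F$ solve $\E_\mu(P,\cdot)=(Z,\cdot)$ on $\F$, and let $f=Z+\mu P$. Then $\|f\|\leq C\|Z\|$. Moreover $P=T_\Z f$, because $f\in\F$. By \eqref{dec}, $P-T_Xf$ has no jump, so $P-\mathcal PT_Xf\in\F_0$. Hence, by \eqref{TX},
$$\|Z\|^2=\E_\mu(P,Z)=\E_\mu(\mathcal PT_Xf,Z)\leq C\tilde\eta^{1/2}\|Z\|\,\E(Z)^{1/2}.$$
This is the first assertion, and it gives $\E_\mu(\hat Z)\geq(1-C\tilde\eta)\E(Z_n)$. Conversely, $Z_n-\mathcal PZ_n\in\Z\cap\Vn$ is $\E$-orthogonal to $Z_n$. Thus
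$$\E_\mu(\hat Z)\leq\E(\mathcal PZ_n)\leq\E(Z_n)+C\|Z_n\|^2\leq(1+C\tilde\eta)\E(Z_n).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
\step1 The reduced form. For $v\in E$, let $Z_v$ be the minimal function with jump $h^{-1/2}(v-v(0'))$. Let $\chi$ be as in Step 1 of Proposition \ref{P}. The competitor $\mathcal PJ(0,\chi(v-v(0')))$ gives $\E_\mu(Z_v)\leq Cr^d\|v\|^2$. Write
$$Z_v=h^{-1/2}\ell_1(v)\hat Z+Z_v',\qquad \E_\mu(Z_v',\hat Z)=0,$$
and set $\ell(v)=v(0')+\ell_1(v)$ and $B(v)=\E_\mu(Z'_v)$. Then $\ell_1(v)^2\tau/\hat\rho+B(v)\leq Cr^d\|v\|^2$. By \eqref{small},
\begin{equation}\label{ell}
\ell(v)=v(0')+o(1)\|v\|,\qquad 0\leq B(v)\leq Cr^d\|v\|^2 .
\end{equation}
For $u\in V_E$, the minimal function with jump $-[Ju]$ is
$$Su=a^{-1/2}\big(u^a(0)-\sqrt\tau\,\ell(u^b)\big)\hat Z-Z'_{u^b}.$$
Define $Q(u)=\alpha(u,u)+\E_\mu(Su)$. Then $Q(u)=\hat Q(u)+B(u^b)$, where
$$\hat Q(u)=\alpha(u,u)+\frac1{\hat\rho}\big(u^a(0)-\sqrt\tau\,\ell(u^b)\big)^2 .$$
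Let $\nu_{n,k}$ be the eigenvalues of $Q$ in $H_E$. By \eqref{ell}, they differ from those of $\hat Q$ by $O(r^d)$.

\step2 Comparison with $Q$. Each $U\in\Vn$ is uniquely of the form $Ju+Su+Z_0$, with $u\in V_E$ and $Z_0\in\F_0$. Let $\lambda=\lambda_{n,k}$ belong to the cluster of $\mu$, and let $t=\lambda-\mu$, so that $t\to0$. Then
$$\E_\lambda(U)=Q(u)-\lambda\|u\|^2+\E_\mu(Z_0)-t\|Su+Z_0\|^2 .$$
By Lemma \ref{Lmin}, the modulus of the last term is at most $C\tilde\eta|t|Q(u)+\frac12\E_\mu(Z_0)$.

If $(1+C\tilde\eta|t|)\nu_{n,k}<\lambda$, then $\E_\lambda$ is negative definite on a $k$-dimensional subspace of $\Vn$. If $(1-C\tilde\eta|t|)\nu_{n,k}>\lambda$, it is positive definite on a subspace of codimension $k-1$. Both contradict the min-max principle. Hence
\begin{equation}\label{red}
\lambda_{n,k}-\mu=(1+O(\tilde\eta))(\nu_{n,k}-\mu),
\end{equation}
and it suffices to prove the theorem for the $\nu_{n,k}$.

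\step3 Case (i). Let $u$ be an eigenvector of $Q$ with eigenvalue $\nu\to\mu$, and put $j={u^a}'(0)$. The Euler equations are $-{u^a}''=\nu u^a$ and
\begin{equation}\label{EL}
\begin{aligned}
&u^a(0)=\hat\rho j+\sqrt\tau\,\ell(u^b),\\
&\int_\omega(Du^b\cdot Dv-\nu u^bv)+B(u^b,v)=\sqrt\tau\,j\,\ell(v)\qquad\forall v\in E .
\end{aligned}
\end{equation}
Since $\mu$ is not an eigenvalue of the plate, $\|u^b\|=O(\sqrt\tau|j|)$. So $u^a\neq0$, and $u^a(0)=(\hat\rho+O(\tau))j$. By \eqref{small} and Lemma \ref{Lmin}, $1/\nu$ is then an eigenvalue of
$$K_{\hat\theta_n}=K_\theta-(\hat\theta_n-\theta)\,\psi\otimes\psi$$
for some $\hat\theta_n$ satisfying \eqref{hat}. Since $\mu(\psi,(e,0))=b$, first-order perturbation of the simple eigenvalue $1/\mu$ gives (i).

\step4 Cases (ii) and (iii). Let $g\in\{0\}\times E$ be defined by $\alpha(g,u)=\ell(u^b)$ for $u \in V_E$. It is bounded by \eqref{ell}. With $w=\psi-\sqrt\tau g$, we have $\hat Q(u)=\alpha(u,u)+\alpha(w,u)^2/\hat\rho$. Hence the operator of $\hat Q$ in $H_E$ has the inverse
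$$\hat K=K_0-\hat\theta_n\,w\otimes w,\qquad \hat\theta_n=\big(1+\hat\rho+\tau\alpha(g,g)\big)^{-1},$$
and this $\hat\theta_n$ satisfies \eqref{hat}. On $H_E$,
\begin{equation}\label{pert}
\hat K-K_\theta=-(\hat\theta_n-\theta)\,\psi\otimes\psi+\hat\theta_n\sqrt\tau\,(\psi\otimes g+g\otimes\psi)-\hat\theta_n\tau\,g\otimes g .
\end{equation}
The norm of this operator is $O(\delta_n)$, and $\delta_n\to0$ by \eqref{small}. So the eigenvalues of $\hat Q$ near $\mu$ have exactly the indices of the cluster.

Let $E_\mu$ be the span of $\phi_1,\dots,\phi_p$. Choose a unit vector $\phi\in E_\mu$, depending on $n$, such that $\ell(\phi)=\sqrt{\Phi_n}\geq0$ and $\ell$ vanishes on the orthogonal complement $E'$ of $\phi$ in $E_\mu$. By \eqref{ell}, $\Phi_n\to\Phi$. The space $\{0\}\times E'$ consists of eigenvectors of $\hat Q$ with eigenvalue $\mu$. This accounts for the $p-1$ eigenvalues $\mu+O(r^d)$. We now work in the orthogonal complement of this space, which is invariant under $\hat K$ and $K_\theta$.

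In case (iii), $1/\mu$ is a double eigenvalue of $K_\theta$ there, with eigenvectors $(e,0)$ and $(0,\phi)$. We have $(\psi,(e,0))=b/\mu$ and $(g,(0,\phi))=\sqrt{\Phi_n}/\mu$. Thus the compression of \eqref{pert} to the plane of these eigenvectors is $-\mu^{-2}M_n+o(\delta_n)$. First-order perturbation theory gives the two eigenvalues of $\hat K$ with a further error $O(\delta_n^2)$. Taking inverses and using $r^d=o(\delta_n)$, we obtain (iii).

In case (ii), one eigenvalue $\nu=\varkappa^2\to\mu$ of $\hat Q$ remains. Its eigenvector satisfies \eqref{EL} without $B$, and $u^a=A_0\sin(\varkappa(1-x_N))$, so that $j=-A_0\varkappa\cos\varkappa$. Let $A_1=(u^b,\phi)$. By \eqref{EL}, $\|u^b-A_1\phi\|=O(\sqrt\tau|j|)$, and therefore
$$(\mu-\nu)A_1=\sqrt{\tau\Phi_n}\,j,\qquad A_0(\sin\varkappa+\rho'\varkappa\cos\varkappa)=A_1\sqrt{\tau\Phi_n},$$
where $\rho'=\hat\rho+O(\tau)\sim\rho$. Now
$$\theta_n(\sin\varkappa+\rho'\varkappa\cos\varkappa)\to\theta\sin\sqrt\mu+(1-\theta)\sqrt\mu\cos\sqrt\mu,$$
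which is not zero because $\mu$ is not an eigenvalue of the rod. It follows that $A_1\neq0$, since otherwise $u=0$, and that
$$\nu-\mu=\frac{\tau\Phi_n\,\varkappa\cos\varkappa}{\sin\varkappa+\rho'\varkappa\cos\varkappa}.$$
With \eqref{red} and $r^d=o(\theta_n\tau)$, this proves (ii).
\end{proof}

\section{The case $N=3$}\label{S5}

We first sharpen Theorem \ref{T2}.

\begin{Lemma}\label{L3}
If $N=3$, then $|\rho-\tau\Lambda_n|\leq Cr(\tau\Lambda_n+|\log r|)$.
\end{Lemma}

\begin{proof}
We use two classical facts (see \cite{La}). The number $(\int_\omega|D\zeta_n|^2)^{-1}$ is the least Green energy in $\omega$ of a probability measure on $r\overline\omega$. The logarithmic equilibrium measure $\mathfrak m$ of $\overline\omega$ has bounded density on $\partial\omega$, since $\partial\omega$ is smooth.

On $r\overline\omega\times r\overline\omega$, the Green function of $\omega$ is $\frac1{2\pi}\log(R_\omega/|x'-\tilde x'|)+O(r)$. Hence the least Green energy, and the Green energy of the image of $\mathfrak m$ under $y'\mapsto ry'$, are both $\Lambda_n+O(r)$. The competitor $(0,\zeta_n)$ in \eqref{EZ} now gives $\rho\geq\tau(\Lambda_n-Cr)$.

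For the converse we use a trace inequality of Brezis--Gallouet type:
$$\|f\|_{L^2(\partial\omega)}\leq C\big(|\log r|^{1/2}\|f\|_{H^{1/2}(\omega)}+r\|f\|_{H^1(\omega)}\big).$$
To prove it, extend $f$, localize and flatten the boundary. Then split the Fourier integral for the trace at the normal frequency $r^{-2}$, and use the Cauchy--Schwarz inequality on each part.

Apply this to $f=1-z=[F]$, in the notation of \eqref{cn}. By \eqref{trace} and the bound on the Green energy,
$$1=\int z\,d\mathfrak m+\int f\,d\mathfrak m\leq\big((\Lambda_n+Cr)^{1/2}+Cr\big)\|Dz\|+C|\log r|^{1/2}\|DF\| .$$
By \eqref{cn} and the Cauchy--Schwarz inequality, $1/c_n\leq(1+Cr)\Lambda_n/s+C|\log r|$. Multiplying by $|\omega|r$, we get $\rho\leq(1+Cr)\tau\Lambda_n+Cr|\log r|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T5}]
Take $f$, $w$ and $\bar w$ as in Step 1 of Proposition \ref{P}, so that $w(0')=(G,f)$. The Sobolev embedding on the disc $\{|x'|<2Mr\}$ and \eqref{ball} give
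$$|\bar w-w(0')|\leq C\big(\|Dw\|_{L^2(\{|x'|<2Mr\})}+r\|D^2w\|\big)\leq C\sqrt\varepsilon\,\|f\| .$$
Since $\tau\leq C\rho$, \eqref{yf} yields $\|y-\sqrt\tau\,G\|^2\leq C\varepsilon\rho$. By the last assertion of Proposition \ref{P},
$$\theta_n\|W-Jw_n\|^2=\theta_n\big(\|y-\sqrt\tau\,G\|^2+\|Y^\perp\|^2\big)\leq C\varepsilon .$$
Moreover $\theta_n\|W\|^2\leq C\theta_n\E(W)=C$, and so $\theta_n\|w_n\|^2\leq C$. From \eqref{exact} and \eqref{P1} we deduce
$$\|T_n-J(K_0-\theta_n\,w_n\otimes w_n)J^*\|\leq C(\sqrt\varepsilon+h^2),\qquad\hbox{where }\sqrt\varepsilon=r|\log r|^{1/2}.$$
Finally, Lemma \ref{L3} gives $(1+\tau\Lambda_n)^{-1}=\theta_n(1+O(r|\log r|))$. Replacing $\theta_n$ by this number therefore changes the operator by $O(r|\log r|)$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Ar} J.M. Arrieta, Rates of eigenvalues on a dumbbell domain. Simple eigenvalue case, \emph{Trans. Amer. Math. Soc.} 347 (1995), 3503--3531.
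\bibitem{BCN1} R. Bunoiu, G. Cardone, S.A. Nazarov, Scalar boundary value problems on junctions of thin rods and plates. I. Asymptotic analysis and error estimates, \emph{ESAIM Math. Model. Numer. Anal.} 48 (2014); arXiv:1403.6029.
\bibitem{BCN2} R. Bunoiu, G. Cardone, S.A. Nazarov, Scalar problems in junctions of rods and a plate. II. Self-adjoint extensions and simulation models, \emph{ESAIM Math. Model. Numer. Anal.} 52 (2018); arXiv:1710.02708.
\bibitem{CLM} J. Casado-D\'\i az, M. Luna-Laynez, F. Murat, Asymptotic behavior of diffusion problems in a domain made of two cylinders of different diameters and lengths, \emph{C. R. Math. Acad. Sci. Paris} 338 (2004), 133--138.
\bibitem{CM} D. Cioranescu, F. Murat, Un terme \'etrange venu d'ailleurs, in \emph{Nonlinear Partial Differential Equations and their Applications, Coll\`ege de France Seminar}, Vols. II and III, Pitman, 1982.
\bibitem{Ga} R.R. Gadyl'shin, On the eigenvalues of a ``dumbbell with a thin handle'', \emph{Izv. Math.} 69 (2005), 265--329.
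\bibitem{GGLM} A. Gaudiello, B. Gustafsson, C. Lefter, J. Mossino, Asymptotic analysis of a class of minimization problems in a thin multidomain, \emph{Calc. Var. Partial Differential Equations} 15 (2002), 181--201.
\bibitem{GS} A. Gaudiello, A. Sili, Asymptotic analysis of the eigenvalues of a Laplacian problem in a thin multidomain, \emph{Indiana Univ. Math. J.} 56 (2007), 1675--1710; arXiv:math/0605786. Theorems and sections are numbered as in the arXiv version.
\bibitem{GS2} A. Gaudiello, A. Sili, Asymptotic analysis of the eigenvalues of an elliptic problem in an anisotropic thin multidomain, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 141 (2011), 739--754.
\bibitem{La} N.S. Landkof, \emph{Foundations of Modern Potential Theory}, Springer, 1972.
\bibitem{MNP} V. Maz'ya, S. Nazarov, B. Plamenevskij, \emph{Asymptotic Theory of Elliptic Boundary Value Problems in Singularly Perturbed Domains}, Vol. I, Birkh\"auser, 2000.
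\bibitem{Oz} S. Ozawa, Singular variation of domains and eigenvalues of the Laplacian, \emph{Duke Math. J.} 48 (1981), 767--778.
\bibitem{Po} O. Post, \emph{Spectral Analysis on Graph-like Spaces}, Lecture Notes in Math. 2039, Springer, 2012.
\end{thebibliography}
\end{document}
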